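\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Incompleteness of Sobolev metrics on the space of metrics]{Incompleteness of invariant Sobolev metrics on the space of Riemannian metrics}
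\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffeomorphism-invariant Sobolev metrics on the space of all Riemannian metrics on a closed manifold of dimension at least two. Such metrics were introduced to keep degenerate tensors at infinite distance. We show that they never achieve this, whatever their order and their volume and curvature weights, and even if the volume density is fixed. For the standard strong Sobolev metrics we also prove that every point is the start of a minimizing geodesic that blows up in finite time.

On the space of metrics with a given volume density the $L^2$-metric is geodesically complete, so adding derivatives destroys completeness. This disproves a conjecture from 2018, according to which geodesic completeness passes from a metric to any larger one. The proofs combine an explicit collapse along an embedded torus with Sobolev estimates that allow us to minimize length among all escaping paths.
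\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The space of all Riemannian metrics on a closed manifold carries a natural $L^2$-metric, which goes back to DeWitt~\cite{dewitt} and Ebin~\cite{ebin}. Its geodesics and curvature are known explicitly~\cite{FG,GM}, and it is far from complete: Clarke~\cite{clarke} showed that its completion contains degenerate and merely measurable tensors. Modulo diffeomorphisms, the induced distance sees only the total volume~\cite{mio}.

This has led to a search for stronger invariant metrics. Metrics of higher Sobolev order appear already in~\cite{ebin}. Clarke and Rubinstein~\cite{CR} introduced weights depending on the volume, and Bauer, Harms and Michor~\cite{BHM} studied volume weights, curvature weights and powers of the Laplacian. Bauer, Bruveris, Harms and Michor~\cite{BBHM} proved local well-posedness of the geodesic equation for all real orders $p\geq1$. They describe this as a step towards a metric whose completion contains no degenerate tensors~\cite[Section~1.1.1]{BBHM}. The obstruction found in these works is the ray $r\mapsto rg$, which may reach the zero tensor in finite time. It disappears if one fixes the volume or uses a suitable volume weight. To our knowledge it has remained open whether Sobolev metrics of high order are then complete.

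There were two reasons to expect that they are. First, the corresponding statement is true for diffeomorphism groups~\cite{BV} and for closed curves~\cite{BMM,bruveris}, and Bauer, Maor and Wirth~\cite{BMW} recently proved it for immersed surfaces with curvature weights. Second, on the metrics with a prescribed volume density the $L^2$-metric is already geodesically complete~\cite{ebin,FG}. It was conjectured in~\cite{forest} that a metric on a Banach manifold which dominates a geodesically complete one is again geodesically complete, provided that both have smooth sprays. That report names the space of Riemannian metrics as an application, while noting that further hypotheses might be needed.

In this article we show that the answer is negative on every closed manifold of dimension at least two, and that the conjecture fails for this very space.

\subsection{Contributions of the article}
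Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, and $\mu$ is a smooth positive density of total mass one. For $s>n/2$ we write $\cM^s$ for any one of the three Hilbert manifolds
\[
\Met^s(M)\supset\Met^s_1(M)\supset\Met^s_\mu(M),
\]
consisting of all metrics of class $H^s$, of those with volume one, and of those with volume density $\mu$. We consider two families of invariant metrics,
\begin{align}
G^k_g(h,h)&=\Phi(\Vol)\int_M\sum_{j=0}^k\Psi_j(\Rm)\,|\nabla^jh|_g^2\,\vol,\label{eq:Gk}\\
\widetilde G^p_g(h,h)&=\Phi(\Vol)\int_M|(1+\Delta)^{p/2}h|_g^2\,\vol.\label{eq:Gp}
\end{align}
The connection $\nabla$, the Laplacian $\Delta=\nabla^*\nabla$, the curvature $\Rm$, the density $\vol$ and the volume $\Vol$ are those of $g$. The function $\Phi$ is smooth and positive, and the $\Psi_j$ are smooth $O(n)$-invariant functions with $\inf\Psi_j>0$. In~\eqref{eq:Gk} the order is an integer $k>n/2+2$, or $k>n/2$ if the $\Psi_j$ are constant. The choice $\Phi=\Psi_j=1$ gives Ebin's strong metric. In~\eqref{eq:Gp} the order is any real number $p>n/2+1$.

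More generally, we call a metric \emph{local} if it is the integral against $\vol$ of a quadratic form in $(h,\nabla h,\dots,\nabla^mh)$ whose coefficients, in an orthonormal frame, are continuous functions of $\Vol,\Rm,\dots,\nabla^m\Rm$. No growth condition is imposed on these functions.

\begin{theorem}[Incompleteness of the Space of Riemannian Metrics]\label{thm:main}
Let $G$ be one of the metrics \eqref{eq:Gk}, \eqref{eq:Gp}, and let $s$ be its order. Then $G$ is a smooth strong metric on $\cM^s$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} {\bf Collapse at Finite Distance:} There is a path of smooth metrics with density $\mu$ along which the curvature and each of its covariant derivatives stay bounded, while the injectivity radius tends to zero. It has finite length for $G$ and for every local metric.
\item\label{main:b} {\bf Metric Incompleteness:} Neither $(\cM^s,\dist_G)$ nor its quotient by the group of smooth diffeomorphisms preserving $\cM^s$ is complete.
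\item\label{main:c} {\bf Geodesic Incompleteness at Every Point:} For every $g\in\cM^s$ there is a unit speed geodesic $\gamma:[0,T)\to\cM^s$ with $\gamma(0)=g$ and $T<\infty$ which cannot be continued to time $T$. It minimizes length between any two of its points.
\item\label{main:d} {\bf Blow-up of the Sobolev Constant:} If $G=G^k$ and the volume or the density is fixed, this geodesic satisfies
\[
\int_0^T\cS(\gamma(t))\,dt=\infty,\qquad\text{where}\quad \cS(g)=\sup_{h\neq0}\frac{\|h\|_{L^\infty(g)}}{\|h\|_{H^k(g)}}.
\]
\end{enumerate}
\end{theorem}

The constant $\cS(g)$ is an isometry invariant, so the blow-up in~\ref{main:d} cannot be undone by diffeomorphisms. Statement~\ref{main:b} holds for a much larger class of metrics, which includes all strong local ones. If the dependence on curvature is polynomial, one may even add an arbitrary continuous weight in the diameter; see Theorem~\ref{thm:metric}.

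\begin{corollary}[Geodesic Completeness Is Not Monotone]\label{cor:forest}
Let $k>n/2$ be an integer. On $\Met^k_\mu(M)$, the $L^2$-metric $G^0$ and Ebin's strong metric $G^k$ are smooth, have smooth geodesic sprays, and satisfy $G^0\leq G^k$. The first is geodesically complete and the second is not. Hence the conjecture of~\cite{forest} is false.
\end{corollary}

The path in~\ref{main:a} is modeled on the pinching of a hyperbolic collar, which underlies the incompleteness of the Weil--Petersson metric~\cite{wolpert,chu}. Cusps also occur in Anderson's study of the $L^2$-completion of moduli spaces of Einstein metrics~\cite{anderson}. We use two features of the collar. Its product with a flat torus fits inside any coordinate ball, and covariant derivatives of the velocity obey the same bound as the velocity itself. Thus neither derivatives nor curvature weights increase the order of magnitude of the speed.

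This path is not a geodesic, and the compactness argument behind the Hopf--Rinow theorem is unavailable in infinite dimensions~\cite{atkin,ekeland}. To obtain~\ref{main:c} we adapt the scheme of~\cite[Theorem~2.1]{BMW}, which builds on~\cite{bruveris}: the metric is compared with the norm of an ambient Hilbert space, and minimizers are found by the direct method. Here the comparison fails on large metric balls. It survives, with linear growth in the foot point, as long as a weaker norm stays bounded, and this suffices to produce a shortest escaping path.

\subsection{Open Questions and Future Work}\leavevmode

\noindent{\bf Smooth Initial Velocities.}
Theorem~\ref{thm:main} settles metric and geodesic completeness on the manifold $\cM^s$ on which $G$ is strong. In~\ref{main:c} the initial metric may be chosen smooth, but we only know that the initial velocity lies in $H^s$. We do not decide whether, at fixed volume, a geodesic with smooth initial metric and smooth initial velocity can blow up. Remark~\ref{rem:smooth} records what our result says about such geodesics.

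\noindent{\bf The Boundary Value Problem.}
The Weil--Petersson metric is geodesically convex despite being incomplete. We do not know whether any two points of $(\Met^k_\mu(M),G^k)$ are joined by a minimizing geodesic.

\subsection{Structure of the Article}
Section~\ref{sec:abstract} contains the abstract existence result for escaping geodesics. Notation is fixed in Section~\ref{sec:spaces}, and the Sobolev estimates are proved in Section~\ref{sec:sobolev}. In Section~\ref{sec:neck} we construct the collapsing path. Section~\ref{sec:general} derives incompleteness under two general assumptions, which are verified for \eqref{eq:Gk} and \eqref{eq:Gp} in Section~\ref{sec:concrete}.

\section{Escaping Geodesics for Strong Riemannian Metrics}\label{sec:abstract}
A Riemannian metric on a Hilbert manifold is \emph{strong} if it induces the given topology on each tangent space. A smooth strong metric has a smooth spray, its distance induces the manifold topology, and a distance-preserving curve is a geodesic~\cite[Chapters VII and VIII]{lang}.

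Let $H$ be a Hilbert space that is compactly embedded in a Banach space $X$. Let $\cM\subset H$ be a connected embedded submanifold with a smooth strong metric $G$. We measure degeneration by a continuous function $N:X\to[0,\infty]$ that is finite on $\cM$, and we put $\cM_R=\{x\in\cM:N(x)\leq R\}$.

\begin{theorem}[Existence of a Shortest Escape]\label{thm:escape}
Suppose that the following hold for every $R>0$.
\begin{enumerate}[label=(\alph*)]
\item\label{esc:a} The set $\cM_R$ is closed in $H$ with respect to the norm of $X$. The sets $\{N\leq R\}$ and $\{N\geq R+1\}$ have positive distance in $X$.
\item\label{esc:b} There is a constant $C_R$ such that
\[
\|h\|_H\leq C_R\,(1+\|x\|_H)\,\|h\|_{G_x}\qquad\text{for all }x\in\cM_R,\ h\in T_x\cM.
\]
\item\label{esc:c} If paths $\gamma_j:[t_1,t_2]\to\cM_R$ converge to $\gamma$ weakly in $H^1((t_1,t_2),H)$ and uniformly in $X$, then $E(\gamma)\leq\liminf E(\gamma_j)$, where $E(\gamma)=\int_{t_1}^{t_2}G_\gamma(\dot\gamma,\dot\gamma)\,dt$.
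\end{enumerate}
If $(\cM,\dist_G)$ is incomplete, then for every $x_0\in\cM$ there is a unit speed geodesic $\gamma:[0,T)\to\cM$ with $\gamma(0)=x_0$ and $T<\infty$, which minimizes length between any two of its points and along which $N$ is unbounded. In particular, $\gamma$ cannot be continued to time $T$.
\end{theorem}

\begin{proof}
Call a path \emph{admissible} if it starts at $x_0$ at time zero, is piecewise $C^1$ on compact intervals, and has $G$-speed at most one. If an admissible path stays in $\cM_R$ up to time $t$, then \ref{esc:b} and Gronwall's inequality give
\begin{equation}\label{eq:gronwall}
1+\|\gamma(t)\|_H\leq(1+\|x_0\|_H)\,e^{C_Rt},\qquad \|\dot\gamma(t)\|_H\leq C_R\,(1+\|x_0\|_H)\,e^{C_Rt}.
\end{equation}
Define the nondecreasing function $T_R=\dist_G(x_0,\{x\in\cM:N(x)\geq R\})\in[0,\infty]$, and let $T=\sup_RT_R$. Since $N$ is bounded near $x_0$, we have $T>0$.

\smallskip\noindent{\bf The escape time is finite.}
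Take a Cauchy sequence without a limit. Joining the points of a rapidly Cauchy subsequence, we obtain an admissible path on a bounded interval $[0,\ell)$ that has no limit in $\cM$. Suppose that $T_R>\ell$ for some $R$. Then the path stays in $\cM_R$. By~\eqref{eq:gronwall} it has a limit in $H$, and by~\ref{esc:a} this limit lies in $\cM_R$, a contradiction. Hence $T\leq\ell$.

\smallskip\noindent{\bf The limit path.}
Choose admissible paths $\gamma_j:[0,\ell_j]\to\cM$ with $N(\gamma_j(\ell_j))\geq j$ and $T_j\leq\ell_j\leq T_j+1/j$, so that $\ell_j\to T$. Given $t<T$, choose $R$ with $T_R>t$. For large $j$ the path $\gamma_j$ is defined on $[0,t]$ and maps this interval into $\cM_R$. By~\eqref{eq:gronwall} these restrictions are uniformly bounded and uniformly Lipschitz in $H$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges to a path $\gamma:[0,T)\to H$, uniformly in $X$ and weakly in $H^1((0,t),H)$ on each $[0,t]$ with $t<T$. By~\ref{esc:a}, $\gamma$ takes values in $\cM$. By~\ref{esc:c}, its energy on $[t_1,t_2]$ is at most $t_2-t_1$. The Cauchy--Schwarz inequality then gives
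\begin{equation}\label{eq:lip}
\dist_G(\gamma(t_1),\gamma(t_2))\leq t_2-t_1\qquad\text{for }0\leq t_1\leq t_2<T.
\end{equation}

\smallskip\noindent{\bf The limit path escapes.}
Fix $R>N(x_0)$. For $j\geq R+1$ let $t_j<t_j'$ be the first times at which $N\circ\gamma_j$ equals $R$ and $R+1$. Up to time $t_j'\leq T+1$ the path stays in $\cM_{R+1}$. Thus \eqref{eq:gronwall} bounds its speed in $H$, and hence in $X$, independently of $j$. By~\ref{esc:a} there is $c_R>0$ with $t_j'-t_j\geq c_R$, so that $t_j\leq\ell_j-c_R$. The sequence $(t_j)$ therefore has an accumulation point $\tau_R\leq T-c_R$. Locally uniform convergence in $X$ yields $N(\gamma(\tau_R))=R$.

\smallskip\noindent{\bf The limit path is minimizing.}
By~\eqref{eq:lip} we have $T_R\leq\tau_R<T$, so $\tau_R\to T$ as $R\to\infty$. For $t<T$ and large $R$,
\[
T_R\leq\dist_G(x_0,\gamma(\tau_R))\leq\dist_G(x_0,\gamma(t))+\tau_R-t.
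\]
Letting $R\to\infty$ gives $\dist_G(x_0,\gamma(t))\geq t$. By the triangle inequality, equality holds in~\eqref{eq:lip}. Hence $\gamma$ is a minimizing unit speed geodesic.
\end{proof}

\section{Spaces of Riemannian Metrics and Notation}\label{sec:spaces}
\subsection{Sobolev Norms}
Fix a smooth background metric $\ol g$ with connection $\ol\nabla$ and Laplacian $\ol\Delta$. Norms that do not display a metric refer to $\ol g$; in particular $\|h\|_{H^r}=\|(1+\ol\Delta)^{r/2}h\|_{L^2}$. The invariant norms are
\[
\|h\|_{W^{k,q}(g)}^q=\sum_{j=0}^k\int_M|\nabla^jh|_g^q\,\vol,\qquad \|h\|_{H^k(g)}=\|h\|_{W^{k,2}(g)}.
\]
We write $A*B$ for a linear combination, with universal coefficients, of contractions of $A\otimes B$. The difference of the two connections is a tensor of the form $\Gamma=\nabla-\ol\nabla=g^{-1}*\ol\nabla g$. We use repeatedly that multiplication $H^\alpha\times H^r\to H^r$ is bounded for $\alpha>n/2$ and $0\leq r\leq\alpha$.

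\subsection{The Manifolds of Metrics}
For $s>n/2$, the set $\Met^s(M)$ is an open convex cone in the Hilbert space $H^s=H^s(M,S^2T^*M)$. The maps $g\mapsto\Vol$ and $g\mapsto\vol/\mu\in H^s(M,\bR)$ are submersions, as one sees from conformal variations. Thus $\Met^s_1(M)$ and $\Met^s_\mu(M)$ are embedded submanifolds. They are connected, since they are the images of the cone under $g\mapsto\Vol^{-2/n}g$ and $g\mapsto(\mu/\vol)^{2/n}g$.

We need the following results on metrics of finite regularity.

\begin{lemma}[{Dependence on the Metric \cite[Sections 3 and 5]{BBHM}}]\label{lem:BBHM}
Let $\alpha>n/2$, so that also $\alpha>1$. The maps $g\mapsto g^{-1}$ and $g\mapsto\vol$ are real analytic from $\Met^\alpha(M)$ to $H^\alpha$. On each tensor bundle, the following maps are real analytic on $\Met^\alpha(M)$ as well:
\begin{enumerate}[label=(\alph*)]
\item\label{BBHM:a} $g\mapsto\nabla\in L(H^r,H^{r-1})$, for $r\in[1-\alpha,\alpha]$;
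\item\label{BBHM:b} $g\mapsto(1+\Delta)^{q}\in L(H^r,H^{r-2q})$, for real $q$ and $r$ with $r,\,r-2q\in[-\alpha,\alpha]$.
\end{enumerate}
\end{lemma}

\subsection{Measuring Degeneration}\label{sec:gauge}
Let $X$ be either $C^0(M,S^2T^*M)$, or $H^\beta$ with $n/2<\beta<s$. In both cases $H^s$ embeds compactly in $X$, and $X$ embeds in $C^0$. For $g\in X$ let $\lambda(g)$ be the minimum over $M$ of the least eigenvalue of $g$ with respect to $\ol g$. We set
\[
N_X(g)=\|g\|_X+\lambda(g)^{-1}\quad\text{if }\lambda(g)>0,\qquad N_X(g)=\infty\quad\text{otherwise}.
\]
The function $\lambda$ is Lipschitz on $X$. Hence $N_X$ is continuous, and $\{N_X\leq R\}$ has positive distance from $\{N_X\geq R+1\}$. The conditions $\Vol=1$ and $\vol=\mu$ pass to uniform limits. Therefore condition~\ref{esc:a} of Theorem~\ref{thm:escape} holds for $\cM=\cM^s$ and $N=N_X$.

\section{Sobolev Estimates with Controlled Constants}\label{sec:sobolev}
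The goal of this section is condition~\ref{esc:b} of Theorem~\ref{thm:escape}. The constants hidden in $\lesssim$ may depend on $M$, $\ol g$, the order and $R$, but not on $g$ or $h$. We begin with an embedding whose constant involves no derivatives of $g$.

\begin{lemma}[Covariant Sobolev Embedding]\label{lem:embedding}
Let $k>n/2$ be an integer, and let $g$ and $h$ be smooth, with $R^{-1}\ol g\leq g\leq R\ol g$. Put $p_j=2k/j$ and $p_0=\infty$. Then
\[
\|\nabla^jh\|_{L^{p_j}}\lesssim\|h\|_{H^k(g)}\qquad\text{for }0\leq j\leq k.
\]
\end{lemma}

\begin{proof}
The pointwise norms and the densities of $g$ and $\ol g$ are comparable, which gives the case $j=k$. For $1\leq j\leq k$ we have $1/p_j-1/p_{j-1}=1/(2k)<1/n$. The Sobolev--Poincar\'e inequality on $(M,\ol g)$ therefore gives
\[
\|u\|_{L^{p_{j-1}}}\lesssim\|du\|_{L^{p_j}}+\|u\|_{L^2}
\]
for Lipschitz functions $u$. We apply this to $u=|\nabla^{j-1}h|_g$, which satisfies Kato's inequality $|du|_g\leq|\nabla^jh|_g$, and conclude by downward induction on $j$.
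\end{proof}

Next we expand $\ol\nabla=\nabla-\Gamma$, as in~\cite[Section~6]{BMW}, and keep track of the growth in $g$.

\begin{lemma}[Linear Growth for Covariant Derivatives]\label{lem:tamek}
Let $k>n/2$ be an integer, and let $g\in\Met^k(M)$ satisfy $R^{-1}\ol g\leq g\leq R\ol g$. Then
\[
\|h\|_{H^k}\lesssim(1+\|g\|_{H^k})\,\|h\|_{H^k(g)}\qquad\text{for all }h\in H^k.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $(g,h)$ by Lemma~\ref{lem:BBHM}. After enlarging $R$ we may thus assume that $g$ and $h$ are smooth. We have
\[
\ol\nabla(\nabla^jh)=\nabla^{j+1}h+g^{-1}*\ol\nabla g*\nabla^jh,\qquad \ol\nabla g^{-1}=g^{-1}*g^{-1}*\ol\nabla g.
\]
By induction, and since $g^{-1}$ is bounded, this gives the pointwise estimate
\[
|\ol\nabla^kh|\lesssim\sum|\ol\nabla^{l_1}g|\cdots|\ol\nabla^{l_m}g|\,|\nabla^jh|.
\]
The sum runs over $m,j\geq0$ and $l_i\geq1$ with $l_1+\dots+l_m+j=k$. The Gagliardo--Nirenberg inequality on $(M,\ol g)$, see~\cite[Corollary~12.6]{hamilton}, states that
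\[
\|\ol\nabla^lg\|_{L^{2k/l}}\lesssim\|g\|_{L^\infty}^{1-l/k}\,\|g\|_{H^k}^{l/k}\qquad\text{for }1\leq l\leq k.
\]
By H\"older's inequality and Lemma~\ref{lem:embedding}, the $L^2$-norm of each summand is at most a constant times $\|g\|_{H^k}^{1-j/k}\|h\|_{H^k(g)}$. Since $\|h\|_{H^k}\lesssim\|h\|_{L^2}+\|\ol\nabla^kh\|_{L^2}$, the claim follows.
\end{proof}

For powers of the Laplacian we control $g$ in a stronger norm, which is still compact relative to $H^p$.

\begin{lemma}[Linear Growth for Powers of the Laplacian]\label{lem:tamep}
Let $p>n/2+1$ and $X=H^{p-1/2}$, and let $g\in\Met^p(M)$ satisfy $N_X(g)\leq R$. Then
\[
\|h\|_{H^p}\lesssim(1+\|g\|_{H^p})\,\|(1+\Delta)^{p/2}h\|_{L^2(g)}\qquad\text{for all }h\in H^p.
\]
\end{lemma}

\begin{proof}
Put $\alpha=p-1>n/2$ and $A=\|(1+\Delta)^{p/2}h\|_{L^2(g)}$. The metrics under consideration lie in a compact set $K\subset\Met^\alpha(M)$. By Lemma~\ref{lem:BBHM}\ref{BBHM:b}, the operators $(1+\Delta)^{-r/2}:L^2\to H^r$ are bounded uniformly on $K$ for each $r\in[0,\alpha]$. We use this for $r=p-1$ and $r=p-2$. Since $1+\Delta\geq1$ on $L^2(g)$, we obtain
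\begin{equation}\label{eq:lower}
\|h\|_{H^{p-1}}+\|(1+\Delta)h\|_{H^{p-2}}\lesssim A.
\end{equation}
Let $L_g=-g^{ij}\ol\nabla_i\ol\nabla_j$. Then
\[
\Delta h-L_gh=g^{-1}*\big(\Gamma*\ol\nabla h+\ol\nabla\Gamma*h+\Gamma*\Gamma*h\big).
\]
The tensors $g$ and $g^{-1}$ are bounded in $H^{p-1}$, so $\|\Gamma\|_{H^{p-2}}\lesssim1$ and $\|\Gamma\|_{H^{p-1}}\lesssim\|g\|_{H^p}$. In the three terms we estimate, respectively, the factor $\ol\nabla h$, the factor $\ol\nabla\Gamma$ and one factor $\Gamma$ in $H^{p-2}$, and all other factors in $H^{p-1}$. Together with~\eqref{eq:lower} this gives
\begin{equation}\label{eq:Lg}
\|L_gh\|_{H^{p-2}}\lesssim(1+\|g\|_{H^p})\,A.
\end{equation}

It remains to prove an elliptic estimate for $L_g$ that is uniform on $K$. Choose $c>0$ with $g^{-1}\geq3c\,\ol g^{-1}$ for all $g\in K$. If $g'$ is smooth and $(g')^{-1}\geq2c\,\ol g^{-1}$, then the operator $L_{g'}^*(1+\ol\Delta)^{p-2}L_{g'}-c^2(1+\ol\Delta)^p$ has positive principal symbol. G\r{a}rding's inequality yields
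\[
c\,\|h\|_{H^p}\leq\|L_{g'}h\|_{H^{p-2}}+C(g')\,\|h\|_{H^{p-1}}.
\]
Moreover, $\|(L_g-L_{g'})h\|_{H^{p-2}}\lesssim\|g^{-1}-(g')^{-1}\|_{H^\alpha}\|h\|_{H^p}$. As $K$ is compact, there is a finite set of such smooth metrics with the following property: for each $g\in K$, one of them satisfies $\|(L_g-L_{g'})h\|_{H^{p-2}}\leq\frac c2\|h\|_{H^p}$ for all $h$. Therefore $\|h\|_{H^p}\lesssim\|L_gh\|_{H^{p-2}}+\|h\|_{H^{p-1}}$ on $K$. Now \eqref{eq:lower} and~\eqref{eq:Lg} finish the proof.
\end{proof}

\section{Bounding Geometric Quantities along a Collapsing Torus}\label{sec:neck}
\subsection{The Path}
The torus $\bT^{n-1}=(\bR/\mathbb Z)^{n-1}$ embeds in $\bR^n$, and hence in $M$, as a two-sided hypersurface. Choose collar coordinates $(y,\theta)$ and write $\mu=\rho(y,\theta)\,|dy\,d\theta|$. Replacing $y$ by $x=\int_0^y\rho(y',\theta)\,dy'$, we obtain an open set
\[
(-2a,2a)\times\bT^{n-1}\subset M\qquad\text{on which}\qquad\mu=|dx\,d\theta|,
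\]
for some $0<a\leq1/8$. Fix a smooth function $\chi:\bR\to[0,1]$ with $\chi=1$ for $|x|\leq a/2$ and $\chi=0$ for $|x|\geq a$. For $0<\eps\leq a/2$ and $b\in\{0,2\}$, define on $|x|\leq3a/2$
\[
z=x^2+\eps^2\chi(x),\qquad L=\log(1/z),\qquad P=zL^{2b},
\]
and
\begin{equation}\label{eq:neck}
g_\eps=\frac{dx^2}{P}+P\,d\theta_1^2+d\theta_2^2+\dots+d\theta_{n-1}^2.
\end{equation}
This metric has density $\mu$, and it does not depend on $\eps$ where $|x|\geq a$. Extend it to $M$ independently of $\eps$, and rescale the extension conformally so that its density is $\mu$ everywhere. Then $\eps\mapsto g_\eps$ is a smooth path of smooth metrics with density $\mu$.

For $b=0$, the region $|x|\leq a/2$ is a hyperbolic collar times a flat torus. As $\eps\to0$ it splits into two cusps. The choice $b=2$ keeps the diameter bounded at the price of logarithmic growth of the curvature; compare the examples of collapse under integral curvature bounds in~\cite{yang}.

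\subsection{The Estimates}
In the next two lemmas all constants are independent of $\eps$, and $\ell=\log(1/\eps)$. Distinguishing the cases $|x|\leq a/2$ and $|x|\geq a/2$, one checks that
\begin{equation}\label{eq:z}
z\geq\eps^2,\qquad z\geq\tfrac12(x^2+\eps^2),\qquad 1\leq L\leq2\ell.
\end{equation}

\begin{lemma}[Curvature and Velocity Bounds]\label{lem:neck}
For all $j\geq0$ and $1\leq q<\infty$,
\[
\|\nabla^j\Rm\|_{L^\infty(g_\eps)}\lesssim\ell^{(j+2)b},\qquad\|\nabla^j\partial_\eps g_\eps\|_{L^q(g_\eps)}\lesssim\eps^{\frac1q-1}\ell^{jb}.
\]
\end{lemma}

\begin{proof}
It suffices to work on $|x|\leq3a/2$. Let $S(m,l)$ be the class of families of functions $f=f_\eps(x)$ that satisfy
\[
|\partial_x^if|\leq C_i\,z^{(m-i)/2}L^l\qquad\text{for all }i\geq0.
\]
Under products both indices add, and $\partial_x$ maps $S(m,l)$ to $S(m-1,l)$. On $|x|\leq a/2$ we have $z=x^2+\eps^2$. Elsewhere $z\geq a^2/4$, and each derivative of $z$ is bounded. Hence $z^{m/2}\in S(m,0)$ for every real $m$. From $\partial_xL=-\partial_xz/z\in S(-1,0)$ and $L\geq1$ we get $L\in S(0,1)$ and $1/L\in S(0,0)$. Consequently
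\[
\sqrt P\in S(1,b),\qquad\kappa:=\partial_x\sqrt P\in S(0,b).
\]

Consider the orthonormal frame
\[
e_0=\sqrt P\,\partial_x,\qquad e_1=P^{-1/2}\partial_{\theta_1},\qquad e_i=\partial_{\theta_i}\quad(2\leq i\leq n-1).
\]
Its only nonzero covariant derivatives are $\nabla_{e_1}e_0=\kappa e_1$ and $\nabla_{e_1}e_1=-\kappa e_0$. Both the derivation $e_0$ and multiplication by $\kappa$ map $S(m,l)$ to $S(m,l+b)$, while the other $e_i$ annihilate functions of $x$. Thus, if the frame components of a tensor $A$ lie in $S(m,l)$, then those of $\nabla^jA$ lie in $S(m,l+jb)$.

The metric~\eqref{eq:neck} is the product of a flat torus and a surface with Gauss curvature $-\frac12\partial_x^2P\in S(0,2b)$. In view of~\eqref{eq:z}, this proves the first estimate. In the dual frame the velocity is
\[
\partial_\eps g_\eps=w\,(e^1\otimes e^1-e^0\otimes e^0),\qquad w=\partial_\eps\log P=\frac{2\eps\chi}{z}\Big(1-\frac{2b}L\Big).
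\]
Since $w/\eps\in S(-2,0)$, we obtain
\[
|\nabla^j\partial_\eps g_\eps|_{g_\eps}\lesssim\frac{\eps\,\ell^{jb}}{x^2+\eps^2}.
\]
The density is $|dx\,d\theta|$, and $\int_\bR\eps^q(x^2+\eps^2)^{-q}dx=C_q\,\eps^{1-q}$. This proves the second estimate.
\end{proof}

\begin{lemma}[Collapse and Diameter]\label{lem:collapse}
The metrics $g_\eps$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{col:a} The injectivity radius tends to zero as $\eps\to0$.
\item\label{col:b} For small $\eps$, every ball of radius $1/(12\ell)$ centered on $\{x=0\}$ has volume at most $2\sqrt\eps$.
\item\label{col:c} If $b=2$, the diameter stays in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa(0)=0$, the $\theta_1$-circles in $\{x=0\}$ are closed geodesics. Their length is $\eps(2\ell)^b$, which proves~\ref{col:a}.

For $\eps\leq|x|\leq\sqrt\eps\leq a/2$ we have $\sqrt P\leq\sqrt2\,|x|\,(2\ell)^2$. The distance from $\{x=0\}$ to $\{|x|=\sqrt\eps\}$ is therefore at least
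\[
\int_\eps^{\sqrt\eps}\frac{dx}{4\sqrt2\,\ell^2x}=\frac1{8\sqrt2\,\ell}>\frac1{12\ell}.
\]
The set $\{|x|\leq\sqrt\eps\}$ has volume $2\sqrt\eps$, which proves~\ref{col:b}.

Let $b=2$. On $|x|\leq a/2$ we have $\sqrt P=4r\log^2r$, where $r=\sqrt z$ satisfies $|x|\leq r<e^{-2}$. The function $r\log^2r$ is increasing on $(0,e^{-2})$. Hence the $x$-segments across this region have length at most
\[
\int_{-a/2}^{a/2}\frac{dx}{4|x|\log^2|x|}<\infty.
\]
On the complement of $\{|x|<a/2\}$ the metrics $g_\eps$ are uniformly equivalent to $\ol g$. This complement has at most two components, each compact with smooth boundary, and the segments join them. This bounds the diameter from above. It is bounded from below because $g_\eps$ is independent of $\eps$ on a nonempty open set.
\end{proof}

\section{Incompleteness for Abstract Metrics on the Space of Metrics}\label{sec:general}
\subsection{Metric Incompleteness}
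For this part only an upper bound on $G$ is needed. We write $\Lambda_m(g)=\max_{j\leq m}\|\nabla^j\Rm\|_{L^\infty(g)}$.

\begin{assumption}\label{ass:upper}
There are an integer $m$, an exponent $1\leq q<\infty$ and a locally bounded function $C$ on $(0,\infty)\times[0,\infty)$ such that
\begin{equation}\label{eq:upper1}
\|h\|_{G_g}\leq C(\Vol,\Lambda_m(g))\,\|h\|_{W^{m,q}(g)}
\end{equation}
for all smooth $g$ and $h$. Alternatively, with $C$ locally bounded on $(0,\infty)^2$,
\begin{equation}\label{eq:upper2}
\|h\|_{G_g}\leq C(\Vol,\diam(M,g))\,(1+\Lambda_m(g))^m\,\|h\|_{W^{m,q}(g)}.
\end{equation}
\end{assumption}

Every local metric satisfies~\eqref{eq:upper1} with $q=2$, because continuous coefficients are bounded on compact sets.

\begin{theorem}[Metric Incompleteness for General Metrics]\label{thm:metric}
Let $G$ satisfy Assumption~\ref{ass:upper}. Take $b=0$ in case~\eqref{eq:upper1} and $b=2$ in case~\eqref{eq:upper2}.
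\begin{enumerate}[label=(\alph*)]
\item The path $(g_\eps)_{0<\eps\leq a/2}$ has finite $G$-length.
\item If $G$ is a smooth strong metric on $\cM^s$, then $(\cM^s,\dist_G)$ is incomplete. If moreover a group $\mathcal D$ of smooth diffeomorphisms acts on $\cM^s$ by isometries, then the quotient pseudo-distance $\inf_{\varphi\in\mathcal D}\dist_G(\varphi^*g,g')$ is incomplete.
\end{enumerate}
\end{theorem}

\begin{proof}
The volume equals one along the path. If $b=0$, then $\Lambda_m(g_\eps)$ is bounded by Lemma~\ref{lem:neck}. If $b=2$, then $\Lambda_m(g_\eps)$ is bounded by a power of $\log(1/\eps)$, and the diameter is controlled by Lemma~\ref{lem:collapse}\ref{col:c}. In either case Lemma~\ref{lem:neck} gives, for some $\nu\geq0$,
\[
\int_0^{a/2}\|\partial_\eps g_\eps\|_{G_{g_\eps}}\,d\eps\lesssim\int_0^{a/2}\eps^{\frac1q-1}\log^\nu(1/\eps)\,d\eps<\infty.
\]

Hence $(g_{\eps_i})$ is a Cauchy sequence whenever $\eps_i\to0$, and so is its image in the quotient. Suppose that $\dist_G(\varphi_i^*g_{\eps_i},g)\to0$ for some $g\in\cM^s$ and $\varphi_i\in\mathcal D$; the trivial group covers $\cM^s$ itself. Since $G$ is strong, the convergence holds in $H^s$ and thus uniformly. The metrics $\varphi_i^*g_{\eps_i}$ are then uniformly equivalent to $\ol g$. So there is $c>0$ such that all their balls of radius $r\leq1$ have volume at least $cr^n$. The same holds for the isometric metrics $g_{\eps_i}$, which contradicts Lemma~\ref{lem:collapse}\ref{col:b}.
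\end{proof}

\subsection{Geodesic Incompleteness}
To pass from the path to a geodesic we add a lower bound and a semicontinuity condition.

\begin{assumption}\label{ass:lower}
The metric $G$ is smooth and strong on $\cM^s$. For one of the spaces $X$ of Section~\ref{sec:gauge}, it satisfies conditions \ref{esc:b} and~\ref{esc:c} of Theorem~\ref{thm:escape} with $H=H^s$ and $N=N_X$.
\end{assumption}

\begin{theorem}[Geodesic Incompleteness for General Metrics]\label{thm:geodesic}
Let $G$ satisfy Assumptions \ref{ass:upper} and~\ref{ass:lower}. Then every $g\in\cM^s$ is the initial point of a minimizing unit speed geodesic $\gamma:[0,T)\to\cM^s$ with $T<\infty$ along which $N_X$ is unbounded.
\end{theorem}

\begin{proof}
The space $(\cM^s,\dist_G)$ is incomplete by Theorem~\ref{thm:metric}, and condition~\ref{esc:a} of Theorem~\ref{thm:escape} was checked in Section~\ref{sec:gauge}. Hence Theorem~\ref{thm:escape} applies.
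\end{proof}

\begin{remark}[No A Priori Bounds for Smooth Data]\label{rem:smooth}
Let $g$ be smooth, and approximate $\dot\gamma(0)$ in $T_g\cM^s$ by smooth unit vectors. By continuous dependence on initial data, the corresponding geodesics eventually exist on any given $[0,t]\subset[0,T)$ and converge to $\gamma$ there. Thus, even for smooth initial data, $N_X$ admits no bound in terms of the initial metric, the speed and an upper bound for the time.
\end{remark}

\section{Incompleteness of the Weighted Sobolev Metrics}\label{sec:concrete}
\begin{theorem}[Verification of the Assumptions]\label{thm:verify}
The metrics \eqref{eq:Gk} and~\eqref{eq:Gp} satisfy Assumption~\ref{ass:upper} in the form~\eqref{eq:upper1}. They satisfy Assumption~\ref{ass:lower}, with $s=k$ and $X=C^0$ for~\eqref{eq:Gk}, and with $s=p$ and $X=H^{p-1/2}$ for~\eqref{eq:Gp}.
\end{theorem}

\begin{proof}
{\bf Upper bound.}
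The metric $G^k$ is local. For $\widetilde G^p$ choose an integer $m\geq p/2$. The spectral theorem and the pointwise inequality $|\Delta^ih|_g\leq n^{i/2}|\nabla^{2i}h|_g$ give
\[
\|(1+\Delta)^{p/2}h\|_{L^2(g)}\leq\|(1+\Delta)^mh\|_{L^2(g)}\leq C(n,m)\,\|h\|_{H^{2m}(g)}.
\]

\smallskip\noindent{\bf Smoothness.}
Both metrics are finite sums of terms
\begin{equation}\label{eq:AB}
\int_MB(g)\big(A(g)h,A(g)h\big)\,\mu.
\end{equation}
Here $A(g)$ is $\nabla^j$ with $j\leq k$, or $(1+\Delta)^{p/2}$, and $B(g)$ is a continuous fiber metric that includes the weights and the factor $\vol/\mu$. By Lemma~\ref{lem:BBHM}, the map $A:\Met^s(M)\to L(H^s,L^2)$ is smooth.

Fix $\alpha\in(s-1,s)$ with $\alpha>n/2$, and with $\alpha>n/2+2$ if there are nonconstant curvature weights. In the latter case $H^\alpha$ embeds in $C^2$. In either case $B:\Met^\alpha(M)\to C^0$ is smooth, and hence $G$ is smooth.

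\smallskip\noindent{\bf Lower bound.}
On $\{N_X\leq R\}$ the metrics are uniformly equivalent to $\ol g$. Their volumes thus lie in a compact subset of $(0,\infty)$, on which $\Phi$ has a positive minimum. Condition~\ref{esc:b} of Theorem~\ref{thm:escape} now follows from Lemma~\ref{lem:tamek} or Lemma~\ref{lem:tamep}. It also shows that $G$ is strong.

\smallskip\noindent{\bf Lower semicontinuity.}
Let $\gamma_i\to\gamma$ be as in condition~\ref{esc:c}, on an interval $I$. We may assume that $E(\gamma_i)$ converges to a finite limit. The paths are uniformly bounded in $H^s$ and converge uniformly in $L^2$. By interpolation they converge uniformly in $H^\alpha$.

Since $\alpha>s-1$, Lemma~\ref{lem:BBHM} shows that $A:\Met^\alpha(M)\to L(H^\alpha,H^{-1})$ is continuous. The image of $\gamma$ is compact in $\Met^\alpha(M)$. Therefore $A(\gamma_i)\to A(\gamma)$ in this operator norm and $B(\gamma_i)\to B(\gamma)$ in $C^0$, both uniformly on $I$. As $\dot\gamma_i\rightharpoonup\dot\gamma$ in $L^2(I,H^\alpha)$, it follows that
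\[
u_i:=A(\gamma_i)\dot\gamma_i\rightharpoonup u:=A(\gamma)\dot\gamma\qquad\text{weakly in }L^2(I,H^{-1}).
\]
The forms $B(\gamma_i)$ are uniformly positive definite, so the energy bounds $u_i$ in $L^2(I,L^2)$. Hence $u_i\rightharpoonup u$ in that space as well. A continuous nonnegative quadratic form is weakly lower semicontinuous, and so
\[
\int_I\!\int_MB(\gamma)(u,u)\,\mu\,dt\leq\liminf_{i\to\infty}\int_I\!\int_MB(\gamma)(u_i,u_i)\,\mu\,dt=\liminf_{i\to\infty}\int_I\!\int_MB(\gamma_i)(u_i,u_i)\,\mu\,dt.
\]
Summing over the terms~\eqref{eq:AB} gives $E(\gamma)\leq\lim E(\gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:verify}, the metric $G$ is smooth and strong, and Theorems \ref{thm:metric} and~\ref{thm:geodesic} apply with $b=0$. Statement~\ref{main:a} follows from Lemma~\ref{lem:neck}, Lemma~\ref{lem:collapse}\ref{col:a} and the first part of Theorem~\ref{thm:metric}. Statement~\ref{main:b} is the second part of that theorem, and~\ref{main:c} follows from Theorem~\ref{thm:geodesic}.

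For~\ref{main:d}, the volume is fixed and $\gamma$ has unit speed, so $\|\dot\gamma\|_{H^k(\gamma)}$ is bounded. Suppose that $\int_0^T\cS(\gamma)\,dt<\infty$. Then $D=\int_0^T\|\dot\gamma\|_{L^\infty(\gamma)}\,dt$ is finite. For every nonzero $v\in TM$ we have $|\partial_t\log\gamma(v,v)|\leq\|\dot\gamma\|_{L^\infty(\gamma)}$, and hence $e^{-D}g\leq\gamma(t)\leq e^Dg$ for all $t<T$. This bounds $N_{C^0}$ along $\gamma$, contrary to Theorem~\ref{thm:geodesic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
On $\Met^k_\mu(M)$ we have $G^0_g(h,h)=\int_M|h|_g^2\,\mu\leq G^k_g(h,h)$, and the tangent vectors at $g$ are the $g$-traceless tensors. The geodesic equation of $G^0$ is $\ddot g=\dot gg^{-1}\dot g$, with solutions
\[
g(t)=g(0)\exp\big(t\,g(0)^{-1}\dot g(0)\big);
\]
see~\cite{ebin,FG}. Since $H^k$ is a Banach algebra, the spray is smooth and these solutions stay in $\Met_\mu^k(M)$ for all $t\in\bR$. The metric $G^k$ is smooth and strong, so it has a smooth spray. It is geodesically incomplete by Theorem~\ref{thm:main}\ref{main:c}.
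\end{proof}

\begin{remark}[Strictly Weak Metrics]
The conjecture in~\cite{forest} is stated for weak metrics, a class that usually includes the strong ones. If neither metric is allowed to be strong, the pair $G^0\oplus G^0\leq G^k\oplus G^0$ on $\Met^k_\mu(M)\times\Met^k_\mu(M)$ is a counterexample.
\end{remark}

\end{document}
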